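\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Theorem $(1+1.9)$ with a small prime]{Theorem $(1+1.9)$ on the Goldbach Conjecture\\ with a small prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proposition $(1+a)$ of Li and Liu asserts that each large even $N$ equals $p+rq$, with $p,q$ prime, $r$ prime or $1$, and $r\le q^{a-1}$. They established it for $a=1.9$. We show that this exponent is attained with $p\le N^{0.95}$. We also obtain Proposition $(1+1.995)$, and hence Chen's theorem, with $p\le N^{0.92}$. The best earlier bound that we know for Chen's theorem is $p\le N^{0.9409}$. Both results are unconditional.

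If the primes have level of distribution $\theta\in[0.9,1)$, we prove Proposition $(1+a)$ with $a=4-3\theta$. This lowers the conditional exponent $1.4$ of Li and Liu to $1.003$ under a weaker hypothesis, and gives every $a>1$ under the Elliott--Halberstam Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The binary Goldbach Conjecture}
A large even integer $N$ is expected to have about $2C(N)N/\log^2N$ representations as a sum of two primes, where
\[
C(N)=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)\prod_{2<p\mid N}\frac{p-1}{p-2}.
\]
Chen \cite{Chen} showed that $N$ is a prime plus a number with at most two prime factors. Li and Liu \cite{LL} proposed a scale between his theorem and the conjecture.

\medskip\noindent
{\bf Proposition $(1+a)$.} {\it For all large even $N$ there are primes $p,q$, and a number $r$ that is prime or $1$, such that}
\begin{equation}\label{rep}
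N=p+rq,\qquad r\le q^{a-1}.
\end{equation}

They proved the case $a=1.9$. The smallest exponent that we know in the literature is $1.699998$, due to Guo, Li, Luo, Shen and Yan \cite{GLLSY}, who also describe intermediate results of Chan, Su and Zhu. In these theorems $p$ may be as large as $N$.

We strengthen the theorem of Li and Liu in another direction, by making $p$ smaller than $N$ by a power. Let $D_{1,a}(N;\vartheta)$ count the primes $p\le N^\vartheta$ that occur in \eqref{rep}.

\begin{theorem}\label{T1}
Proposition $(1+1.9)$ holds with $p\le N^{0.95}$. In fact, for all large even $N$,
\[
D_{1,1.9}(N;0.95)>0.05\,C(N)\frac{N^{0.95}}{\log^2N}.
\]
\end{theorem}

\subsection{Chen's theorem with a small prime}
For $a=2$ this problem was introduced by Cai \cite{Cai02}. The admissible values
\[
\vartheta=0.95,\quad 0.945,\quad 0.941,\quad 0.9409
\]
are due to Cai \cite{Cai02}, Y. Li and Cai \cite{LC}, Cai \cite{Cai15} and R. Li \cite{RLi}, in that order. We know of no earlier result with a specified $a<2$.

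\begin{theorem}\label{T2}
Proposition $(1+1.995)$, and therefore Chen's theorem, holds with $p\le N^{0.92}$. In fact, for all large even $N$,
\[
D_{1,1.995}(N;0.92)>0.05\,C(N)\frac{N^{0.92}}{\log^2N}.
\]
\end{theorem}

For primes up to $y=N^{1-\delta}$, the Bombieri--Vinogradov theorem reaches moduli $N^{1/2-\delta/2}$. Our upper bound sieve uses moduli up to $N^{153/256-9\delta/8}$, even though the residue $N$ exceeds $y$ by a power.

\subsection{Conditional results}
Let $\mathrm{EH}(\theta)$ be the hypothesis that, for all $A,\eps>0$,
\[
\sum_{d\le x^{\theta-\eps}}\max_{(b,d)=1}\Big|\pi(x;d,b)-\frac{\pi(x)}{\varphi(d)}\Big|\ll\frac{x}{\log^Ax}.
\]
Li and Liu deduced Proposition $(1+1.4)$ from a weighted hypothesis $\mathrm{WEH}(0.999)$, which contains $\mathrm{EH}(0.999)$.

\begin{theorem}\label{T3}
Let $0.9\le\theta<1$ and assume $\mathrm{EH}(\theta)$. Then Proposition $(1+a)$ holds with $a=4-3\theta$. In fact, for all large even $N$,
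\[
D_{1,a}(N;1)>0.2\,(1-\theta)\,C(N)\frac{N}{\log^2N}.
\]
\end{theorem}

Thus $\mathrm{EH}(0.9)$ gives $(1+1.3)$, $\mathrm{EH}(0.999)$ gives $(1+1.003)$, and the Elliott--Halberstam Conjecture gives $(1+a)$ for all $a>1$. This last, qualitative statement goes back in substance to Bombieri's asymptotic sieve \cite{Bom}. What Theorem \ref{T3} adds is the explicit linear dependence on $1-\theta$.

We have not proved Proposition $(1+a)$ for all $a>1$ unconditionally, and we do not lower the exponent of \cite{GLLSY} for unrestricted $p$.

\subsection{Outline of the paper}
Section \ref{s2} contains the sieve lemmas and the bound for Kloosterman sums that we need. That bound is Lichtman's form \cite{Lic} of a theorem of Deshouillers and Iwaniec \cite{DI}, which builds on Assing, Blomer and Li \cite{ABL}.

Section \ref{s3} proves the distribution estimates. We use the dispersion method of Bombieri, Friedlander and Iwaniec \cite{BFI}, with the modulus in three factors as in Maynard \cite{May}. Three changes are made. An extra integration absorbs the oscillation caused by the large residue. The two copies of the modulus created by Cauchy's inequality are factored in different ways. Finally, a majorant in the style of Harman \cite{Har} replaces the primes in one range. Relaxing Rosser's sieve to gain factorizations is an idea of Maynard \cite{May}, and moduli with an extra large prime factor were studied by Fouvry and Grupp \cite{FG}.

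Section \ref{s4} gives the weighted inequality. Sections \ref{s5} and \ref{s6} prove the theorems, and \S\ref{s7} has further remarks.

\medskip\noindent
{\bf Notation.} We put $L=\log N$ and $e(x)=e^{2\pi ix}$. The number $\eps>0$ is small and fixed, $A$ is arbitrarily large, and implied constants may depend on both. The constants in $O(\eps)$ and $O(\eps^2)$ are absolute. We write $n\sim X$ for $X\le n<2X$. An integer is \emph{$z$-rough} if it has no prime factor below $z$. A function is \emph{divisor-bounded} if it is $\ll\tau(n)^{O(1)}$. In \S\S\ref{s2}--\ref{s3} the letters $q,r$ denote arbitrary integers. For $(d,N)=1$ let
\[
\Delta(G;d)=\sum_{n\equiv N\bmod d}G(n)-\frac1{\varphi(d)}\sum_{(n,d)=1}G(n).
\]

\section{Preliminary lemmas}\label{s2}

\subsection{The linear sieve}
Let $\A$ be a finite sequence of integers with nonnegative weights, and $\A_d$ its subsequence of multiples of $d$. Let $S(\A,z)$ count the elements having no prime factor $p<z$ with $p\nmid N$. The linear sieve functions are defined by $sF(s)=2e^\gamma$, $f(s)=0$ for $0<s\le2$, and $(sF)'=f(s-1)$, $(sf)'=F(s-1)$ for $s>2$. For fixed $u>0$,
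\begin{equation}\label{mertens}
\prod_{p<N^u,\ p\nmid N}\Big(1-\frac1{p-1}\Big)=(1+o(1))\frac{2C(N)e^{-\gamma}}{uL}.
\end{equation}

\begin{lemma}[{\cite[Chapters 11--12]{FI}}]\label{linear}
Let $u,v$ lie in a compact subset of $(0,\infty)$. Suppose that $|\A_d|=X/\varphi(d)+r_d$ for squarefree $d$ coprime to $N$. Let $R$ be the sum of $|r_d|$ over such $d\le N^v$ composed of primes below $N^u$. Then
\[
\frac{2C(N)X}{e^\gamma uL}\Big(f\Big(\frac vu\Big)+o(1)\Big)-R\le S(\A,N^u)\le\frac{2C(N)X}{e^\gamma uL}\Big(F\Big(\frac vu\Big)+o(1)\Big)+R .
\]
\end{lemma}

\subsection{A sieve with more factorizations}
We use Rosser's construction with the parameter $5/2$ in place of $2$. Put $\Phi^+(s)=1/s$ for $0<s\le5/2$, $\Phi^-(s)=0$ for $s<5/2$, and $\Phi^-(5/2)=2/15$. Continue these functions continuously by
\[
(s\Phi^\pm(s))'=\Phi^\mp(s-1)\qquad(s>5/2).
\]
Then $s\Phi^+(s)=1$ for $s\le7/2$, and
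\begin{equation}\label{Phi}
s\Phi^+(s)=1+\int_{5/2}^{s-1}\Big(\frac13+\log\frac{2(u-1)}3\Big)\frac{du}u\qquad(7/2\le s\le11/2).
\end{equation}
Let $\eta=\eps^2$. Define $\lambda_v(d)=\mu(d)$ if $(d,N)=1$ and $d=p_1\cdots p_j$ with $j\ge0$,
\[
N^\eta\le p_j<\dots<p_1<N^{1/10},\qquad p_1\cdots p_{i-1}p_i^{7/2}\le N^v\quad\text{for all odd }i\le j .
\]
Put $\lambda_v(d)=0$ otherwise. Since the truncation occurs only at odd indices, $\lambda_v$ is an upper bound sieve for the primes $p\nmid N$ in $[N^\eta,N^{1/10})$. On its support,
\begin{equation}\label{support}
p_1\cdots p_{i-1}p_i^{5/2}\le N^v\quad\text{for every }i\le j .
\end{equation}

\begin{lemma}\label{beta}
Uniformly for $1/5\le v\le1/2$,
\[
\frac{e^{-\gamma}}\eta\sum_d\frac{\lambda_v(d)}{\varphi(d)}\le21.32\,\Phi^+(10v)+o(1).
\]
\end{lemma}

\begin{proof}
The difference $Q=\Phi^+-\Phi^-$ satisfies
\[
s(s-1)Q(s)=\int_{s-1}^suQ(u)\,du\qquad(s\ge5/2),
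\]
because both sides equal $1$ at $5/2$ and have the same derivative. Hence $Q>0$. The equations $s(\Phi^\pm)'(s)=\Phi^\mp(s-1)-\Phi^\pm(s)$ now show, step by step, that $\Phi^+$ decreases and $\Phi^-$ increases. If $c$ is the mean of their limits, then $\Phi^-\le c\le\Phi^+$.

The sum $P=\Phi^++\Phi^-$ satisfies $(sP)'=P(s-1)$, so it never falls below its minimum on $[5/2,7/2]$. This minimum is $P(7/2)=\frac27(\frac43+\log\frac53)>0.5269$. Thus $2c>0.5269$ and $e^{-\gamma}/c<2.132$.

By Mertens' theorem the sum in the lemma is $U^+(v,1/10)+o(1)$, where
\[
U^+(v,u)=1-\int_\eta^{u}\one_{t\le2v/7}\,U^-(v-t,t)\frac{dt}t,\qquad
U^-(v,u)=1-\int_\eta^uU^+(v-t,t)\frac{dt}t .
\]
We claim that for $u\ge\eta$,
\[
U^+(v,u)\le\frac\eta{cu}\Phi^+(v/u),\qquad U^-(v,u)\ge\frac\eta{cu}\Phi^-(v/u),
\]
the second provided that $v/u\ge5/2$. Use induction on $\lceil v/\eta\rceil$ and the identity $\frac d{dt}\big(t^{-1}\Phi^\pm(v/t)\big)=-t^{-2}\Phi^\mp(v/t-1)$. This gives each bound with the extra term $1-\Phi^\pm(v/\eta)/c$, which has the favourable sign.
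\end{proof}

\subsection{Divisor sums and Kloosterman sums}

\begin{lemma}\label{divisor}
Fix $B\ge0$. If $1\le u+jv\le N$ for $0\le j\le J$, where $v\ge1$, then
\[
\sum_{0\le j\le J}\tau(u+jv)^B\ll J\,(\tau(v)L)^{O(1)}+N^\eps .
\]
\end{lemma}

\begin{proof}
By Landreau's inequality \cite{Lan}, $\tau(n)^B\ll\sum_{d\mid n,\,d\le N^{\eps/2}}\tau(d)^{O(1)}$ for $n\le N$. Each $d$ divides at most $1+J(d,v)/d$ of the terms.
\end{proof}

The next lemma is \cite[Theorem 1.8]{Lic}, with $q_0=1$ and the Kim--Sarnak exponent.

\begin{lemma}\label{DI}
Let $C,D,Y,R,S\ge1$, and let $b\ne0$ be an integer. Let $x_{n,r,s}$ be supported on $(0,Y]\times(R,2R]\times(S,2S]$. Let $g$ be smooth and supported in $(C,2C]\times(D,2D]$, with $\partial_c^i\partial_d^jg\ll C^{-i}D^{-j}$. Then, for every $\eps'>0$,
\[
\sum_{\substack{n,r,s,c,d\\(rd,sc)=1}}x_{n,r,s}\,g(c,d)\,e\Big(\frac{bn\overline{rd}}{sc}\Big)\ll_{\eps'}(|b|CDYRS)^{\eps'}\mathcal J .
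\]
Here, with $X_j=\sum_{n,r,s}|x_{jn,r,s}|^2$,
\begin{align*}
\mathcal J^2={}&\sum_{j\mid b^\infty,\ j\le2Y}(|b|j)^{7/32}\Big(CS\Big(\frac Yj+RS\Big)(C+DR)+|b|YRS\Big)X_j\\
&+\Big(CS(CD\sqrt R)^{7/16}(Y+RS)^{25/32}(C+DR)^{9/16}+D^2YR\Big)X_1 .
\end{align*}
\end{lemma}

\section{Equidistribution of primes}\label{s3}

In \S\S\ref{s3}--\ref{s5} we fix $0.05\le\delta\le0.08$ and put $y=N^{1-\delta}$, $Z=N^\delta$,
\begin{equation}\label{par}
\sigma=\frac{25}{128}-\frac\delta4,\qquad\kappa=\frac{1-2\delta}6-\eps,\qquad\rho=2\kappa-\eps,\qquad\theta_0=3\kappa+\frac\sigma2 .
\end{equation}
Note that $2\delta<\sigma<4\delta$. We also put $w_0=\exp(L^{1/2})$ and $w_1=\exp(L^{1/8})$.

\subsection{Kloosterman fractions with a large numerator}

\begin{lemma}\label{KF}
Let $K\ge1$, $1\le S_1\le S_2$ and $S=S_1S_2$. Suppose that
\begin{equation}\label{Khyp}
CD\le N^{1-2\delta-\eps},\qquad S\le N^\sigma,\qquad w_1\le C\ll D\ll N^{1/5}CS_2 .
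\end{equation}
Put $H=N^{\eps^2}CDS/(Ky)$ and $U=NK/(CD)$. For $|\upsilon(s_1,s_2)|\le1$ let
\[
\mathcal K(k,c,d;u)=\sum_{\substack{s_1\sim S_1,\ s_2\sim S_2\\(2ds_1,cs_2)=1}}\upsilon(s_1,s_2)\sum_{0<|h|\le H}e\Big(\frac{uh}{s_1s_2}+\frac{Nkh\,\overline{ds_1}}{cs_2}\Big).
\]
Then
\[
\sum_{0<|k|\ll K}\ \sum_{c\asymp C}\ \sum_{d\asymp D}\ \sup_{|u|\ll U}|\mathcal K(k,c,d;u)|^2\ll CDS^2N^{-\eps/3}.
\]
\end{lemma}

\begin{proof}
Write $X\lessapprox Y$ for $X\ll N^{O(\eps^2)}Y$. By \eqref{Khyp} we have $HK\le S/Z$. We may assume that $H\ge1$, and then $S_2$ is large.

Colour each prime red or blue at random. The probability that $s_1$ has only red prime factors and $s_2$ only blue ones is $2^{-\omega(s_1s_2)}\one_{(s_1,s_2)=1}$. By convexity and the divisor bound, we may fix a colouring and suppose that $\upsilon$ is supported on such pairs.

Let $\Psi\ge0$ be an integrable function with compactly supported Fourier transform, such that $\Psi(u/U)\ge1$ on the range of $u$. Since $UH/S=N^{\eps^2}Z\ge1$, Sobolev's inequality gives
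\[
\sup_u|\mathcal K|^2\ll\frac HS\int\Psi\Big(\frac uU\Big)\Big(|\mathcal K|^2+\Big|\frac SH\,\partial_u\mathcal K\Big|^2\Big)du .
\]
Insert smooth majorants for $c$ and $d$, expand the squares and integrate. Write $s=s_1s_2$ and $s'=s_1's_2'$. Only terms with
\[
|hs'-h's|\ll S^2/U\le HS/Z
\]
survive. Each has a coefficient $\lessapprox Z$ that is independent of $k,c,d$. The terms with $hs'=h's$ contribute
\[
\lessapprox Z\cdot KCD\cdot HS\lessapprox CDS^2\cdot ZCD/y\le CDS^2N^{-\eps}.
\]

In the other terms put $n=k(hs'-h's)$. The colouring gives $(s_1s_1',s_2s_2')=1$, so the exponential is
\[
e\Big(\frac{2Nn\,\overline{2s_1s_1'd}}{s_2s_2'c}\Big),
\]
subject only to $(2s_1s_1'd,s_2s_2'c)=1$. Remove the factor $Z$, and split into $O(1)$ dyadic ranges and by the sign of $n$. Lemma \ref{DI} applies with $b=\pm2N$ and $Y\asymp KHS/Z\ll S^2$. Its parameters $R,S$ have the sizes $S_1^2,S_2^2$.

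We bound $X_j$. The triple $(n,s_1s_1',s_2s_2')$ determines $k,s_1,s_1',s_2,s_2'$ in $\lessapprox1$ ways. It then determines $(h,h')$ in $\ll1+Hg/S\ll g$ ways, where $g=(s,s')$. So $X_j\lessapprox\sum g$, summed over all tuples with $j\mid n$. For such a tuple, $j=j_1j_2$ with $j_1\mid k$ and $j_2\mid hs'-h's$. Counting the values of $k$, $hs'$ and $hs'-h's$ gives
\[
X_j\lessapprox\sum_{j_1j_2=j}\ \sum_{g\ll S}g\cdot\frac K{j_1}\cdot\frac{HS}g\cdot\frac{HS}{Z[g,j_2]}\lessapprox\frac{KH^2S^2}{Zj}.
\]

Since $C\ll D$, the four expressions multiplying the $X_j$ in $\mathcal J^2$ are bounded, apart from the factor $(|b|j)^{7/32}$ in the first two, by
\[
CDS^4,\qquad NYS^2\lessapprox CDS^4,\qquad C^{7/16}CDS^4,\qquad D^2S^2S_1^2\ll N^{1/5}CDS^4 .
\]
Also $C\ll N^{1/2}$. Hence $\mathcal J^2\lessapprox N^{7/32}CDS^6KH^2/Z$, and
\[
\Big(\frac{Z\mathcal J}{CDS^2}\Big)^2\lessapprox\frac{ZN^{7/32}S^4CD}{y^2}\le N^{\delta+7/32+4\sigma-1-\eps}=N^{-\eps}.\qedhere
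\]
\end{proof}

\subsection{Bilinear and linear sums}
A function $\beta$ on $n\sim V$ satisfies the \emph{Siegel--Walfisz condition} if, for all $d,k\ge1$ and $(b,k)=1$,
\[
\sum_{\substack{n\equiv b\bmod k\\(n,d)=1}}\beta(n)-\frac1{\varphi(k)}\sum_{(n,dk)=1}\beta(n)\ll\tau(d)^{O(1)}VL^{-A}.
\]
All coefficients in the next two lemmas are real and divisor-bounded.

\begin{lemma}\label{II}
Let $\alpha,\beta$ be supported on $m\sim M$, $n\sim V$, where $MV\asymp y$. Suppose that $\beta$ is supported on $w_1$-rough numbers and satisfies the Siegel--Walfisz condition. Let $\xi$ be supported on $q\sim Q$, and $\zeta$ on $w_1$-rough numbers $f$, with $(q,f)=(qf,N)=1$ throughout the supports. Suppose that for $i=1,2$ we have $\zeta=\zeta_i'*\zeta_i''$, with factors supported on $r\sim R_i$ and $s\sim S_i$, where $Q,R_i,S_i\ge1$ and
\begin{equation}\label{IIhyp}
Q\le V/w_1,\qquad S_1\le S_2,\qquad S_1S_2\le N^\sigma,\qquad V^2R_1R_2\le N^{1-2\delta-\eps}.
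\end{equation}
Then $\sum_{q,f}\xi(q)\zeta(f)\Delta(\alpha*\beta;qf)\ll yL^{-A}$.
\end{lemma}

\begin{proof}
Put $F=R_1S_1\asymp R_2S_2$, and note that $M\gg ZV$. As in \cite{Pol}, we first simplify the main term. Since $f$ is $w_1$-rough, replacing $\one_{(mn,f)=1}/\varphi(f)$ by $1/f$ costs $O(yL^{O(1)}/w_1)$. By the Bombieri--Vinogradov theorem for convolutions \cite[\S17.2]{IK}, we may then replace $\one_{(mn,q)=1}/\varphi(q)$ by $\one_{mn\equiv N\bmod q}$.

Let $\psi\ge\one_{[1,2]}$ be smooth and supported in $[1/2,3]$. By Cauchy's inequality it suffices to show that
\begin{equation}\label{disp}
\sum_{q,m}\psi\Big(\frac mM\Big)\Big|\sum_{n:\ q\mid N-mn}\beta(n)\sum_f\zeta(f)\Big(\one_{f\mid N-mn}-\frac1f\Big)\Big|^2\ll\frac{MV^2}{QL^A},
\end{equation}
where $q$ runs over the support of $\xi$. Expanding the square gives variables $f_1,f_2$ and $n_1\equiv n_2\bmod q$, with $(n_1,q)=1$.

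\emph{Degenerate terms.} We discard the terms with $(n_2f_1,n_1f_2)>1$. In absolute value, the sum over $f_i$ is at most $(L\tau(N-mn_i))^{O(1)}$. Restricting $f_i$ to multiples of a prime $p$ multiplies this bound by $\one_{p\mid N-mn_i}+1/p$. We sum over $m$ by Lemma \ref{divisor}. The terms with $n_1=n_2$ contribute $\ll MVL^{O(1)}$. In the others, $q$ divides $n_1-n_2\neq0$, and some prime $p\ge w_1$ satisfies one of the following conditions.
\begin{itemize}
\item $p\mid(n_1,n_2)$. Each $n_i$ saves a factor $p$.
\item $p\mid(n_i,f_i)$. Then $p\nmid N-mn_i$, so $n_i$ and $f_i$ each save a factor $p$.
\item $p\mid(f_1,f_2)$. Either indicator $\one_{p\mid N-mn_i}$ confines $m$ to one class modulo $pq$, and the two together also force $p\mid n_1-n_2$.
\end{itemize}
Each case saves $p^2$, apart from the last term of Lemma \ref{divisor}. The total is $\ll MV^2L^{O(1)}/(Qw_1)+V^2N^{3\eps}$, which is acceptable.

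\emph{The term with two indicators.} Now let $(n_2f_1,n_1f_2)=1$ and $k=(n_1-n_2)/q$. The conditions $qf_i\mid N-mn_i$ put $m$ in one class $b$ modulo $qf_1f_2$. Write $bn_i-N=qf_iv_i$. Then $n_2f_1v_1-n_1f_2v_2=Nk$, so that
\[
\frac b{qf_1f_2}\equiv\frac{Nk\,\overline{n_2f_1}}{n_1f_2}+\frac N{n_1qf_1f_2}\pmod1 .
\]
By Poisson summation, the sum of $\psi(m/M)$ over this class is
\begin{equation}\label{poisson}
\frac M{qf_1f_2}\sum_h\int\psi(x)\,e\Big(\frac{h(N/n_1-xM)}{qf_1f_2}+\frac{Nkh\,\overline{n_2f_1}}{n_1f_2}\Big)dx .
\end{equation}
The same formula, with $f_1$ or $f_2$ or both replaced by $1$, applies to the other three terms of $\prod_i(\one_{f_i\mid N-mn_i}-1/f_i)$. The four contributions of $h=0$ cancel exactly.

In \eqref{poisson} write $f_i=r_is_i$, using the $i$th factorization of $\zeta$. Put
\[
c=n_1r_2,\quad d=n_2r_1,\quad C=VR_2,\quad D=VR_1,\quad K=V/Q,\quad u=\frac{N/n_1-xM}{qr_1r_2}.
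\]
Then \eqref{Khyp} holds and $u\ll U$. Since $H\asymp N^{\eps^2}QF^2/M$, the terms with $|h|>H$ are negligible. The sum over $s_1,s_2$ and $h\neq0$ has the form $\mathcal K(k,c,d;u)$. There are $O(CD)$ tuples $(q,n_1,n_2,r_1,r_2)$, and each $(k,c,d)$ comes from $N^{o(1)}$ of them. By Cauchy's inequality and Lemma \ref{KF}, the contribution to \eqref{disp} is
\[
\ll\frac{MN^{o(1)}}{QF^2}(CD)^{1/2}\big(CDS^2N^{-\eps/3}\big)^{1/2}\ll\frac{MV^2}QN^{-\eps/7}.
\]

\emph{The other terms.} With no indicator the modulus is $q\ll M/Z$, and nonzero frequencies are negligible. With one indicator we may assume, by symmetry, that it involves $f_2$, and we fix the other variable $f_1$. Nonzero frequencies matter only if $QF\gg MN^{-\eps^2}$, which implies $V^2F\gg yN^{-\eps^2}$. As $V^2F^2\ll N^{1-2\delta+\sigma}$, we then have $F\ll N^{\sigma-\delta+\eps^2}$. So the previous argument applies with $r_1=s_1=r_2=1$, $s_2=f_2$ and $C=D=V$. It gives the same bound, and the sum of $|\zeta(f_1)|/f_1$ costs only $L^{O(1)}$.
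\end{proof}

\begin{lemma}\label{I}
Let $\alpha$ be supported on $d\sim D$, and let $DM\asymp y$ with $M\ge N^{3\kappa-2\eps}$. Let $\psi$ be supported in $[1/2,3]$, with $\psi^{(j)}\ll_jL^{O(j)}$. Let $\zeta',\zeta''$ be supported on integers $c\sim C$, $s\sim S$ coprime to $N$, where
\[
w_1\le C\le N^{1/2-2\delta-7\eps},\qquad 1\le S\le N^\sigma,\qquad CS\le N^{\theta_0+2\eps}.
\]
Then $\sum_{c,s}\zeta'(c)\zeta''(s)\,\Delta(\alpha*\psi(\cdot/M);cs)\ll yN^{-\eps/7}$.
\end{lemma}

\begin{proof}
Apply Poisson summation to the smooth variable. The zero frequency cancels the main term up to a total error $O(DN^\eps)$. The frequencies with $|h|>H=N^{\eps^2}CDS/y$ are negligible, so we may assume that $H\ge1$. Then $CS\ge N^{2/5}$ and $D\ge N^{1/2-\sigma/2}\ge C$, because $\sigma<4\delta$. Also $D\ll N^{1/2+5\eps}$. Hence \eqref{Khyp} holds with $S_1=1$ and $S_2=S$. Lemma \ref{KF}, with $k=s_1=1$ and $u=-xM/c$, bounds the remaining terms by
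\[
\frac{MN^{o(1)}}{CS}(CD)^{1/2}\big(CDS^2N^{-\eps/3}\big)^{1/2}\ll yN^{-\eps/7}.\qedhere
\]
\end{proof}

\subsection{Primes in the class of $N$}
Let $\lambda'$ be the upper bound sieve of the fundamental lemma \cite[Lemma 6.3]{IK} for the primes $p<w_1$ with $p\nmid N$, of level $\exp(L^{1/4})$. Let $\lambda''$ be the corresponding sieve for $w_1\le p<N^\eta$, of level $N^\eps$. For a prime $p=N^t$ put
\[
\lambda^{(p)}=\lambda'*\lambda''*\lambda_{\theta_0-t}.
\]
This is an upper bound sieve for the primes below $N^{1/10}$ that do not divide $N$.

Let $\mathsf P$ be the indicator of the primes in $(\eps y,y]$. For $n\in(\eps y,y]$, let $4\mathsf E(n)$ count the ordered factorizations
\begin{equation}\label{E}
n=p_1p_2p_3p_4,\qquad N^\kappa\le p_i<N^{2\kappa},\qquad p_ip_j>N^{3\kappa}\quad(i\ne j),
\end{equation}
and put $\mathsf E(n)=0$ elsewhere. Set $\mathsf P_p=\mathsf P$ if $t\le3\kappa/2$, and $\mathsf P_p=\mathsf P+\mathsf E$ otherwise.

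\begin{proposition}\label{main}
We have
\[
\sum_{N^{1/10}\le p<N^\rho,\ p\nmid N}\ \sum_d\lambda^{(p)}(d)\,\Delta(\mathsf P_p;pd)\ll yL^{-A}.
\]
\end{proposition}

\begin{proof}
Let $G$ be divisor-bounded and supported on $n\ll y$. Lemma \ref{divisor} and Cauchy's inequality give
\begin{equation}\label{trivial}
\sum_{d\le N^{3/5}}\tau(d)^{O(1)}|\Delta(G;d)|\ll L^{O(1)}\Big(y\sum_n|G(n)|\Big)^{1/2},\qquad
\Delta(G;d)\ll\frac yd(\tau(d)L)^{O(1)},
\end{equation}
for $d\le N^{3/5}$ coprime to $N$. Thus divisor-bounded changes of $\mathsf P_p$ with total mass $\ll_A yL^{-A}$ are negligible.

\emph{Step 1: decomposing the primes.} Let $\mathsf R$ be the indicator of the $N^\kappa$-rough integers greater than $1$. By Linnik's identity, up to negligible prime powers,
\[
\mathsf P(n)=\sum_{k\le1/\kappa}\frac{(-1)^{k-1}}k\sum_{n_1\cdots n_k=n}\mathsf R(n_1)\cdots\mathsf R(n_k)\qquad(\eps y<n\le y).
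\]
Divide the tuples into four classes:
\begin{itemize}
\item[(a)] $\max n_i>N^{3\kappa}$;
\item[(b)] $N^{2\kappa}\le\max n_i\le N^{3\kappa}$;
\item[(c)] all $n_i$ are below $N^{2\kappa}$, hence prime, and $n_in_j\le N^{3\kappa}$ for some $i\ne j$;
\item[(d)] the remaining tuples.
\end{itemize}
In class (d) we have $k\ge4$ because $6\kappa<1-\delta$, and $k\le4$ because $3\kappa>\frac25(1-\delta)$. So class (d) contributes exactly $-\mathsf E$, and it occurs in $\mathsf P_p$ only when $t\le3\kappa/2$.

In class (a) we decompose the large variable further. On integers greater than $1$ we have $\mathsf R=\mu^\flat*\mathsf R_0$. Here $\mathsf R_0$ is the indicator of the $w_0$-rough integers, and $\mu^\flat$ is $\mu$ restricted to products of primes in $[w_0,N^\kappa)$. For $j>1$ write
\[
\mu^\flat(j)=-\sum_{\substack{j=p'm,\ p'\nmid m\\ w_0\le p'<N^\kappa}}\frac{\mu^\flat(m)}{\omega(m)+1}.
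\]
Dropping the condition $p'\nmid m$ is a negligible change. In the term $j=1$, the fundamental lemma lets us replace $\mathsf R_0$ by a sieve of level $N^\eps$, again with a negligible change.

We are left with two kinds of sums. The first has an unweighted variable larger than $N^{3\kappa-\eps}$. The second has a $w_0$-rough factor of size $V=N^\nu\ge w_0$, where
\begin{equation}\label{nu}
\nu\le\kappa,\qquad\text{or}\qquad2\kappa\le\nu\le3\kappa,\qquad\text{or}\qquad\nu\le2\kappa\ \text{ and }\ t\le3\kappa/2 .
\end{equation}
This factor is a prime, a product of two primes, or a variable weighted by $\mathsf R$. It satisfies the Siegel--Walfisz condition when its variables run over intervals.

\emph{Step 2: separating the variables.} The modulus is $p\,d'd''p_1\cdots p_j$ with $j\le1/\eta$, where $d',d''$ come from $\lambda',\lambda''$. Both here and in Step 1, the variables are linked by boundedly many monomial inequalities. Cut the range of every variable into intervals $[X,(1+L^{-B})X)$. By \eqref{trivial}, the boxes that meet the boundary of one of these inequalities contribute $\ll yL^{-B/2+O(1)}$ in all. We take $B$ large and discard them.

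There remain $L^{O(1)}$ boxes. In each, the variables are independent and $p,p_1,\dots,p_j$ lie in disjoint intervals. Write $N^t,N^{t_1},\dots,N^{t_j}$ for the left ends of these intervals. By \eqref{support},
\begin{equation}\label{room}
\theta_0-t-t_1-\dots-t_{i-1}\ge\tfrac52t_i\qquad(1\le i\le j).
\end{equation}

\emph{Step 3: sums of the second kind.} We build the factorizations required by Lemma \ref{II}. Put $d'$ into $q$, and $d''$ into both $r_1$ and $r_2$. Each remaining prime goes either into $q$ or into $f$. If it goes into $f$ it has two copies, and the $i$th copy goes into $r_i$ or $s_i$.

Let $\nu'=\max(\nu-\eps,0)$. Give $q$, $s_1s_2$ and $r_1r_2$ the capacities
\[
x_q=\nu',\qquad x_s=\sigma,\qquad x_r=6\kappa-2\nu',
\]
measured in exponents of $N$. Thus $2x_q+x_s+x_r=2\theta_0$. By \eqref{nu} and $t\le\rho$, either $t\le\nu'$ or $t+\nu'\le3\kappa$. In the first case put $p$ into $q$, and in the second put it into $r_1$ and $r_2$.

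Now place $p_1,p_2,\dots$ in turn. When $p_i$ is reached, the unused capacities satisfy $2x_q+x_s+x_r\ge5t_i$, by \eqref{room}. If $x_q\ge t_i$, put $p_i$ into $q$. Otherwise $x_s+x_r>3t_i$, so $\lfloor x_s/t_i\rfloor+\lfloor x_r/t_i\rfloor\ge2$ and both copies fit. If exactly one copy goes into $s_1s_2$, let it be the second.

At the end we have $Q\le V/w_1$, $S_1\le S_2$, $S_1S_2\le N^\sigma$ and
\[
V^2R_1R_2\le N^{6\kappa+4\eps}=N^{1-2\delta-2\eps}.
\]
So Lemma \ref{II} applies.

\emph{Step 4: sums of the first kind.} By \eqref{trivial} we may smooth the interval of the unweighted variable. We split the modulus as $cs$, with capacities $1/2-2\delta-9\eps$ and $\sigma$. The first exceeds $t$, and their sum exceeds $\theta_0$ because $\sigma>2\delta$. Put $p$ into $c$. By \eqref{room}, each $p_i$ in turn fits into one of the two factors. Finally put $d'd''\le N^{2\eps}$ into $c$. Then Lemma \ref{I} applies.
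\end{proof}

\subsection{Products in a short interval}
For the switching principle we need the following standard estimate.

\begin{lemma}\label{short}
Let $W$ be a fixed smooth function of compact support. Let $|\alpha(m)|\le1$ be supported on $[N^{1/3},N^{3/4}]$, and put $G(n)=W((N-n)/y)\sum_{mp=n}\alpha(m)$. Then
\[
\sum_{d\le N^{1/2-\delta-\eps},\ (d,N)=1}|\Delta(G;d)|\ll yL^{-A}.
\]
\end{lemma}

\begin{proof}
After passing to primitive characters, it suffices to bound
\[
\frac1R\sum_{1<r\sim R}\ \sideset{}{^*}\sum_{\chi\bmod r}\Big|\sum_{(n,j)=1}G(n)\chi(n)\Big|
\]
uniformly for $j\le N$ and $R\le N^{1/2-\delta-\eps}$. We may restrict $m$ to $m\sim M$ and $p$ to $p\asymp N/M$. If $R\le L^B$, sum over $p$ first. Since $y/m\ge(N/m)^{2/3}$, the Siegel--Walfisz theorem in short intervals (see \cite{PPS}) gives the bound $yL^{-A}$.

For larger $R$, Mellin inversion writes $W((N-n)/y)$ as $Z^{-1}\int\widetilde W(t)n^{-it}dt$, where $\widetilde W(t)\ll(1+|t|/Z)^{-3}$. Gallagher's large sieve \cite{Gal} gives the bound
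\[
\frac{N^{1/2}}{RZ}(R^2Z+M)^{1/2}\Big(R^2Z+\frac NM\Big)^{1/2}\ll y\Big(\frac{RZ}{N^{1/2}}+\frac{Z^{1/2}}{N^{1/8}}+\frac1R\Big).
\]
This is acceptable when $B$ is large.
\end{proof}

\section{Weighted sieves}\label{s4}

We use Chen's weights and, as in \cite{LL}, subtract the nearly balanced semiprimes. Let $1.9\le a<2$ and $\tau=(a-1)/a$, and put
\[
\A=\{N-p:\eps y<p\le y\}.
\]
Define $\alpha(m)$ as follows. If $m$ is a prime in $[(N/2)^\tau,N^{1/2}]$, let $\alpha(m)=1$. If
\[
m=p_1\cdots p_j,\quad j\in\{2,3\},\quad N^{1/10}\le p_1<\dots<p_j,\quad p_2\ge N^\rho,\quad mp_j\le N,
\]
let $\alpha(m)=1/2$ when $p_1<N^\rho$, and $\alpha(m)=1$ when $p_1\ge N^\rho$. In all other cases let $\alpha(m)=0$. Then $\alpha$ is supported on $[N^{1/3},N^{3/4}]$.

\begin{proposition}\label{weights}
We have
\[
D_{1,a}(N;1-\delta)\ge G_1-\tfrac12G_2-G_3+O(yN^{-1/10}),
\]
where
\[
G_1=S(\A,N^{1/10}),\qquad G_2=\sum_{\substack{N^{1/10}\le p<N^\rho\\p\nmid N}}S(\A_p,N^{1/10}),\qquad G_3=\sum_{mp\in\A}\alpha(m).
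\]
\end{proposition}

\begin{proof}
Apart from $O(yN^{-1/10})$ exceptions, the elements $n$ counted by $G_1$ are squarefree, coprime to $N$ and $N^{1/10}$-rough. Such an $n$ has the weight
\[
w(n)=1-\tfrac12\#\{p\mid n:p<N^\rho\}\le1
\]
in $G_1-\frac12G_2$. Suppose that $w(n)>0$ and that $n$ is not of the form $rq$ allowed in \eqref{rep}. Write $n=mp$, where $p$ is the largest prime factor of $n$.

If $m$ is prime, then $m>p^{a-1}$. So $n^\tau<m\le N^{1/2}$ and $\alpha(m)=1$. Otherwise $n$ has at least three prime factors, and at most one of them is below $N^\rho$. As $4\rho>1$, it has at most four, and $\alpha(m)=w(n)$. In both cases $G_3$ removes the weight of $n$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s5}

Put $\vartheta=1-\delta$ and $\mathfrak H=2C(N)y/(\vartheta L^2)$. The main terms below depend smoothly on the parameters. We therefore evaluate them with $\eps=0$ in \eqref{par}, at a cost $O(\eps)\mathfrak H$.

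\subsection{Evaluation of $G_1$}
The Bombieri--Vinogradov theorem and Lemma \ref{linear} give
\[
G_1\ge(g_1+O(\eps))\mathfrak H,\qquad g_1=10e^{-\gamma}f(5\vartheta).
\]
With $s=5\vartheta\in[4,6]$, the explicit formula is
\[
g_1=\frac{20}s\Big(\log(s-1)+\int_2^{s-2}\frac{\log(u-1)}u\log\frac{s-1}{u+1}\,du\Big).
\]

\subsection{Evaluation of $G_2$}
We first bound the mass of $\mathsf E$. In \eqref{E} put $u_i=\log p_i/\log n$, and let $h=\delta/(2\vartheta)\le1/23$. The three numbers $u_1+u_j-1/2$, for $j=2,3,4$, lie in $[-h,h]$ up to $O(\eps)$. These conditions define a parallelepiped of volume $4h^3$ in the variables $u_1,u_2,u_3$. The convex function $(u_1u_2u_3u_4)^{-1}$ is largest at a vertex, where it equals
\[
\frac{256}{(1\mp6h)(1\pm2h)^3}<270 .
\]
By the prime number theorem, $\sum_n\mathsf E(n)\le(270h^3+O(\eps))\,y/\log y$.

Since $\mathsf P_p\ge\mathsf P$, we have
\[
S(\A_p,N^{1/10})\le\sum_d\lambda^{(p)}(d)\sum_{n\equiv N\bmod pd}\mathsf P_p(n).
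\]
Sum over $p$ and apply Proposition \ref{main}. In the main terms the condition $(n,pd)=1$ can be dropped, because $n$ is $N^\kappa$-rough. The fundamental lemma, \eqref{mertens} and Lemma \ref{beta} give, for $p=N^t$,
\[
\sum_d\frac{\lambda^{(p)}(d)}{\varphi(d)}\le\frac{2C(N)}L\Big(21.32\,\Phi^+\big(10(\theta_0-t)\big)+O(\eps)\Big).
\]
For $t\ge3\kappa/2$ the argument of $\Phi^+$ is below $7/2$. Hence
\[
G_2\le(g_2+O(\eps))\mathfrak H,\qquad g_2=2.132\,(I_1+I_2+I_3),
\]
where
\[
I_1=\int_{1/10}^\rho\frac{dt}{t(\theta_0-t)},\quad
I_2=\int_{1/10}^{\theta_0-7/20}\frac{J(10\theta_0-10t)}{t(\theta_0-t)}dt,\quad
I_3=270h^3\int_{3\kappa/2}^\rho\frac{dt}{t(\theta_0-t)},
\]
and $J(s)$ is the integral in \eqref{Phi}.

\subsection{Evaluation of $G_3$}
Choose a smooth $W$ with $\one_{[\eps,1]}\le W\le\one_{[0,1+\eps]}$. Let $\mathscr B$ be the sequence of the numbers $N-mp$, with weights $\alpha(m)W((N-mp)/y)$. Then $G_3\le S(\mathscr B,N^{1/5})$. The prime number theorem in short intervals gives
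\[
|\mathscr B|=(1+O(\eps))\sum_m\frac{\alpha(m)\,y}{m\log(N/m)}\le(g_3+g_4+O(\eps))\frac yL .
\]
The prime values of $m$ contribute
\[
g_4=\int_\tau^{1/2}\frac{dt}{t(1-t)}=\log\frac1{a-1},
\]
and the others contribute at most $g_3=I_4+I_5+I_6$, where
\[
I_4=\frac12\int_{1/10}^\rho\frac{\log((1-t-\rho)/\rho)}{t(1-t)}dt,\quad
I_5=\int_2^{1/\rho-1}\frac{\log(u-1)}udu,\quad
I_6=\frac{5(0.9-3\rho)^3}{36\rho^3}.
\]
Here $I_4$ and $I_5$ come from $j=2$, with $p_1<N^\rho$ and $p_1\ge N^\rho$ respectively. For $j=3$, the region has volume $(0.9-3\rho)^3/36$ and the weighted density is at most $5\rho^{-3}$; this gives $I_6$.

By Lemma \ref{short}, $\mathscr B$ has level $N^{\vartheta-1/2-\eps}$. The coprimality condition in the main term is again negligible, since $mp$ is $N^{1/10}$-rough. Lemma \ref{linear} therefore gives
\[
G_3\le\Big(\frac{4\vartheta}{2\vartheta-1}(g_3+g_4)+O(\eps)\Big)\mathfrak H .
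\]

\subsection{Completion of the proofs}
The quantities $I_1,I_3,I_6,g_4$ are elementary. The other integrals have smooth integrands on short ranges and were evaluated by Simpson's rule. The table gives the $I_j$ to four decimal places, and rounded bounds for the $g_j$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\hline
(\vartheta,a)&(0.95,\ 1.9)&(0.92,\ 1.995)\\ \hline
\theta_0,\ \rho,\ 3\kappa/2&0.54140625,\ 0.3,\ 0.225&0.50765625,\ 0.28,\ 0.21\\
I_1,\ I_2,\ I_3&3.1438,\ 0.1445,\ 0.0051&3.1758,\ 0.0606,\ 0.0243\\
I_4,\ I_5,\ I_6&0.3587,\ 0.0227,\ 0&0.4106,\ 0.0587,\ 0.0014\\ \hline
g_1&>5.595&>5.586\\
g_2&<7.023&<6.953\\
g_3&<0.3815&<0.4708\\
g_4&<0.1054&<0.0051\\
4\vartheta/(2\vartheta-1)&38/9&92/21\\ \hline
\end{array}
\]
Consequently
\[
g_1-\frac{g_2}2-\frac{4\vartheta}{2\vartheta-1}(g_3+g_4)
\]
exceeds $0.027$ in the first column and $0.024$ in the second. For small $\eps$, Proposition \ref{weights} gives in both cases
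\[
D_{1,a}(N;\vartheta)>0.05\,C(N)\frac{N^\vartheta}{\log^2N}.
\]
This proves Theorems \ref{T1} and \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}\label{s6}

In this section we reset the notation:
\[
\eta=1-\theta\le0.1,\qquad a=1+3\eta,\qquad\tau=\frac{3\eta}{1+3\eta},
\]
\[
\A=\{N-p:p\le(1-\eps)N\},\qquad\mathfrak H=\frac{2(1-\eps)C(N)N}{L^2}.
\]
Our final inequality is strict and continuous in $\theta$ for fixed $a$. We may therefore decrease $\theta$ slightly, and assume that the primes have a level of distribution larger than $\theta$.

\subsection{The weight}
Put $u_d=\log d/L$. We use a truncated form of Selberg's function $\mu*\log^2$, namely
\[
w(n)=\sum_{d\mid n,\ u_d<\theta}\mu(d)(\theta-u_d)^2 .
\]
The mixed differences of a quadratic polynomial satisfy
\begin{equation}\label{diff}
\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}\Big(\theta-\sum_{i\in I}t_i\Big)^2=
\begin{cases}2t_1t_2,&k=2,\\0,&k\ge3.\end{cases}
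\end{equation}
Let $n\in\A$ be squarefree and $N^\eta$-rough. The only divisor missing from $w(n)$ is $n$ itself, and its term would be $\mu(n)\eta^2+o(1)$. So, up to $o(1)$, the number $w(n)-\eta^2$ is at most $1$ if $n$ is prime, at most $2u_r(1-u_r)$ if $n=rq$ is a semiprime, and at most $0$ otherwise. It follows that
\[
D_{1,a}(N;1)\ge H_1-\eta^2H_2-H_3+o(\mathfrak H),
\]
where
\[
H_1=\sum_d\mu(d)(\theta-u_d)^2S(\A_d,N^\eta),\qquad H_2=S(\A,N^\eta),
\]
\[
H_3=\sum_{\substack{(\eps N)^\tau\le r\le N^{1/2}\\ r\text{ prime},\ r\nmid N}}2u_r(1-u_r)\,\#\{q\text{ prime}:rq\in\A\}.
\]
In $H_1$, the variable $d<N^\theta$ runs over $N^\eta$-rough integers coprime to $N$.

\subsection{Evaluation of $H_1$}
For $k\ge1$ put
\[
h_k(v)=\frac1{k!}\int_{\substack{t_1+\dots+t_k=v\\t_i\ge\eta}}\frac{dt_1\cdots dt_{k-1}}{t_1\cdots t_k},\qquad
h^+=\sum_{k\text{ odd}}h_k,\qquad h^-=\sum_{k\text{ even}}h_k .
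\]
Selberg's extremal examples for the linear sieve \cite[Chapter 12]{FI} give
\begin{equation}\label{selberg}
\frac{e^{-\gamma}}\eta F\Big(\frac v\eta\Big)=2h^+(v)+\frac2v\one_{v<\eta},\qquad
\frac{e^{-\gamma}}\eta f\Big(\frac v\eta\Big)=2h^-(v).
\end{equation}
Apply Lemma \ref{linear} to $\A_d$ with $v=\theta-u_d$, taking the lower bound if $\mu(d)=1$ and the upper bound if $\mu(d)=-1$. The spare level makes the upper bound valid for small $v$ too. The remainders are controlled by $\mathrm{EH}(\theta)$, since each modulus occurs once.

Pass to integrals by Mertens' theorem, and merge the exponents of the prime factors of $d$ with the variables of $h^\pm$. The total number of variables is always even. By \eqref{diff}, the terms $2h^\pm$ contribute $\mathfrak H$ times
\[
2\sum_{k\text{ even}}\frac1{k!}\int_{\substack{t_1+\dots+t_k=\theta\\t_i\ge\eta}}\sum_I(-1)^{|I|}\Big(\theta-\sum_{i\in I}t_i\Big)^2\frac{dt_1\cdots dt_{k-1}}{t_1\cdots t_k}=2(\theta-2\eta).
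\]
Since $e^{-\gamma}F(8)<0.57$, the extra term in \eqref{selberg} costs at most $\mathfrak H$ times
\[
\int_0^\eta2v\,h^+(\theta-v)\,dv\le0.285\,\eta .
\]
Hence $H_1\ge(2-6.285\,\eta+o(1))\mathfrak H$.

\subsection{Evaluation of $H_2,H_3$}
Lemma \ref{linear} gives $\eta^2H_2\le(0.57\,\eta+o(1))\mathfrak H$. For $H_3$, apply it to the sequence $\{n/r:n\in\A_r\}$ with $v=\theta-u_r$ and $u=v/2$. This gives
\[
\frac{H_3}{\mathfrak H}\le\int_\tau^{1/2}\frac{4(1-t)}{\theta-t}dt+o(1)=2-4\tau+4\eta\log\frac{\theta-\tau}{\theta-1/2}+o(1).
\]

\subsection{Completion of the proof}
Since $\tau\ge2.3\eta$, we have $(\theta-\tau)/(\theta-1/2)\le2(1-1.3\eta)$. Therefore
\[
\frac{D_{1,a}(N;1)}{\eta\,\mathfrak H}\ge\frac{12}{1+3\eta}+5.2\,\eta-6.855-4\log2+o(1).
\]
The right side decreases for $0<\eta\le0.1$ and exceeds $0.11$ at $\eta=0.1$. This proves Theorem \ref{T3}. \qed

\section{Further remarks}\label{s7}

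\subsection{The twin prime problem}
The proof in \S\ref{s6} applies without change to the sequence $\{p+2:\eps x<p\le x\}$. So $\mathrm{EH}(\theta)$, for $0.9\le\theta<1$, also yields Proposition $(1-a)$ of \cite{LL} with $a=4-3\theta$.

\subsection{Where does the method lose?}
The level $\theta_0$ is determined by the first two conditions in \eqref{Khyp}. The first pays a factor $Z$ for the supremum over $u$. The second pays for the factor $N^{7/32}$ in Lemma \ref{DI}, which comes from the known bounds towards the Ramanujan--Petersson Conjecture.

In the sieve, condition \eqref{support} raises the constant $2$ of the linear sieve to at most $2.132$. If both copies of $f$ had to be factored in the same way, the packing in Step 3 would need the exponent $3$ in place of $5/2$. We have used only Chen's original weights, and we do not claim that $0.95$ and $0.92$ are the limits of the method.

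\end{document}
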